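\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[How small can $b_2$ be in characteristic $p$?]%
{How small can the second Betti number of an irregular variety be in
characteristic $p$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

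\begin{abstract}
We look for the Castelnuovo--de Franchis inequality in positive
characteristic. Let $X$ be a smooth projective variety with $b_1=2q\ge4$ and
with no pencil of genus greater than $q/2$. If the Albanese variety of $X$ is
supersingular, we prove that $b_2\ge b_1^{3/2}-O(b_1)$. In every odd
characteristic we construct surfaces showing that both the exponent and the
leading constant are optimal. Over $\overline{\F}_p$, we obtain the same
exponent whenever the Frobenius eigenvalues on $H^1$ satisfy no unexpected
relation $\pi_1\pi_2=\pi_3\pi_4$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{}
Let $X$ be a smooth, connected, projective variety, and let $q$ be the
dimension of its Albanese variety, so that $b_1(X)=2q$. A \emph{pencil of
genus $g$} on $X$ is a morphism $f\colon X\to C$ onto a smooth curve of genus
$g$, with $f_*\mathcal O_X=\mathcal O_C$. We write $c(X)$ for the rank of the
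cup product $\bigwedge^2H^1(X)\to H^2(X)$; thus $b_2(X)\ge c(X)$.

The surfaces $C\times\PP^1$ show that a large $b_1$ is compatible with
$b_2=2$. Over $\C$, this cannot happen without pencils: if $X$ has no pencil
of genus at least $2$, the inequality of Castelnuovo and de Franchis gives
$h^{2,0}(X)\ge 2q-3$. Lower bounds for $c(X)$ in the same spirit can be found
in \cite{ABCKT} and in the work of Causin--Pirola \cite{CP}. Under stronger
hypotheses on the fibrations of $X$, there are refinements by
Lazarsfeld--Popa \cite{LP} and Gonz\'alez-Alonso \cite{GA}. In a fixed
dimension, all these bounds are linear in $q$. The survey \cite{MP} discusses
the shortage of examples coming close to them.

\subsection{}
The proofs of these results use Hodge theory. So one may ask what takes their
place in characteristic $p$: how small can the $\ell$-adic Betti number $b_2$
be, in terms of $b_1$, when there is no large pencil? We know of no published
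bound in this setting, and of no published superlinear bound for surfaces in
any characteristic.

We answer the question asymptotically, in odd characteristic, for varieties
whose Albanese variety is supersingular. The order of growth turns out to be
$b_1^{3/2}$.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth projective variety over an algebraically closed field of
characteristic $p>0$, with supersingular Albanese variety of dimension
$q\ge2$. Suppose $X$ has no pencil of genus greater than $q/2$, and put
$n=b_1(X)$. Then
\[
b_2(X)\ \ge\ c(X)\ \ge\ 1+\frac{(n+1)\bigl(\sqrt{4n+9}-3\bigr)}{2}
\ =\ n^{3/2}-O(n).
\]
The Picard number of $X$ satisfies the same lower bound.
\end{theorem}

\begin{theorem}
\label{thm:ex}
Let $p$ be odd, and let $r$ be a power of $p$. There is a smooth projective
surface $X_r$ over $\overline{\F}_p$ which satisfies the hypotheses of
Theorem~\ref{thm:main}, and has
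\[
b_1(X_r)=r^2-1,\qquad b_2(X_r)=r^3-r^2+r+1 .
\]
In particular, $b_2(X_r)/b_1(X_r)^{3/2}\to1$ as $r\to\infty$.
\end{theorem}

There is also a bound for an arbitrary Albanese variety $A$ over
$\overline{\F}_p$. Choose a finite field $\F_s$ over which $X$, an ample
divisor, the Albanese map, and all endomorphisms of $A$ are defined. Enlarge
it so that $s$ is a square and $-\sqrt s$ is not an eigenvalue of Frobenius
on $H^1(X)$. Let $m$ be the largest multiplicity of an eigenvalue. Let
$\kappa\ge1$ be the least integer such that each number $w\ne s$ can be
written in at most $\kappa$ ways as a product $\pi\pi'$ of two eigenvalues.
Here $\pi=\pi'$ is allowed, and order and multiplicities are disregarded.

\begin{theorem}
\label{thm:gen}
Let $X$ be a smooth projective variety over $\overline{\F}_p$ with $q\ge2$ and
no pencil of genus greater than $q/2$. Then
\[
b_2(X)\ \ge\ c(X)\ \ge\ \frac{b_1(X)^2}{136\,\kappa\sqrt m}
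\ \ge\ \frac{b_1(X)^{3/2}}{136\,\kappa}.
\]
\end{theorem}

We have $\kappa=1$ whenever the numbers $\pi/\sqrt s$, one for each conjugate
pair of non-real eigenvalues, are multiplicatively independent.

The surfaces $X_r$ also say something about cycles on abelian varieties. By a
theorem of Debarre--Ein--Lazarsfeld--Voisin \cite[Theorem A]{DELV} and its
proof, the pseudoeffective cones of a power of a complex elliptic curve with
complex multiplication are spanned, as closed cones, by abelian subvarieties.
The supersingular analogue is false.

\begin{corollary}
\label{cor:cone}
Let $E_0$ be a supersingular elliptic curve over $\overline{\F}_p$, with $p$
odd. Let $r\ge5$ be a power of $p$, and put $q=(r^2-1)/2$. Then $E_0^q$
contains a surface whose numerical class lies outside the closed convex cone
spanned by the classes of abelian surfaces.
\end{corollary}

\subsection{}
In \S\ref{sect:ns}, we attach to $X$ a quadratic form on the
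N\'eron--Severi space of its Albanese variety. In \S\ref{sect:kempf}, a theorem
of Kempf lets us normalize this form when there is no large pencil. The
exponent $3/2$ appears in \S\ref{sect:sos}, in an estimate for sums of squares
of Hermitian forms. The surfaces $X_r$ are constructed in \S\ref{sect:dl}.
Theorems \ref{thm:main} and \ref{thm:gen} and Corollary \ref{cor:cone} are
proved in \S\ref{sect:proofs}.

Three points are not settled here. First, we do not know whether the factor
$\kappa$ can be removed. It is there because we use the Hodge index theorem
only for divisors. Second, we have no extremal examples for $p=2$. Third, the
surfaces $X_r$ do have pencils of small genus, so we make no claim of
optimality among varieties with no irrational pencil at all.

\section{The N\'eron--Severi space of the Albanese variety}
\label{sect:ns}

\subsection{}
Let $a\colon X\to A$ be the Albanese map, with $\dim X\ge2$, and let $h$ be an
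ample class on $X$. Fix a prime $\ell\ne p$, an isomorphism
$\overline{\Q}_\ell\cong\C$, and a trivialization of the Tate twist. Put
$H=H^1(X,\overline{\Q}_\ell)=H^1(A,\overline{\Q}_\ell)$. The formula
\[
\Omega_X(x,y,z,t)=\int_X x\cup y\cup z\cup t\cup h^{\dim X-2}
\]
defines an alternating $4$-form on $H$. We view $4$-forms as symmetric
bilinear forms on $\bigwedge^2H=H^2(A)$, and ranks refer to this point of view.

Let $N=\NS(A)\otimes\R\subset\bigwedge^2H$, and let $Q_X$ be the restriction
of $\Omega_X$ to $N$. This form is defined over $\Q$. Its rank is at most the
Picard number of $X$, and
\begin{equation}
\label{eq:ranks}
\rank Q_X\le\rank\Omega_X\le c(X).
\end{equation}

\subsection{}
We recall some facts from \cite[\S\S20--21]{Mu}. Fix an ample class $\theta$
on $A$. The algebra $E=\End(A)\otimes\R$ is a product of matrix algebras over
$\R$, $\C$ or $\HH$, in such a way that the Rosati involution $\dagger$ is the
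conjugate transpose. The space $N$ is identified with the Hermitian elements
of $E$. Under this identification, $\theta$ is the identity, the nef classes
are the positive semidefinite elements, and $g^*\alpha=g^\dagger\alpha g$ for
$g\in E$.

For $\alpha\in N$, let $\tr\alpha$ be half the trace of $\alpha$ on $H$, so
that $\tr\theta=q$. We give $N$ the inner product
$\langle\alpha,\beta\rangle=\tr\bigl(\frac12(\alpha\beta+\beta\alpha)\bigr)$,
and use it to view symmetric bilinear forms on $N$ as operators. The usual
trace of a matrix or an operator is written $\Tr$, and $\|\cdot\|$ is the
Hilbert--Schmidt norm.

\subsection{}
Call a symmetric bilinear form $Q$ on $N$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $Q(\alpha,\beta)\ge0$ whenever $\alpha$ and $\beta$ are nef;
\item[(b)] $Q$ has at most one positive eigenvalue;
\item[(c)] $Q(\alpha,\alpha)=0$ whenever $\alpha\wedge\alpha=0$ in
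$\bigwedge^4H$.
\end{enumerate}
The form $Q_X$ is admissible, with (b) coming from the Hodge index theorem.
The set of admissible forms is closed. It is stable under positive scalars and
under the action $(gQ)(\alpha,\beta)=Q(g^*\alpha,g^*\beta)$ of $E^\times$.

We say that an admissible form $Q$ is \emph{balanced} if
$Q(\theta,\alpha)=\tr\alpha$ for all $\alpha\in N$. In that case, (b) shows
that
\begin{equation}
\label{eq:lambda}
\Lambda(\alpha,\beta)=\frac{\tr\alpha\,\tr\beta}{q}-Q(\alpha,\beta)
\end{equation}
is positive semidefinite. Moreover,
\begin{equation}
\label{eq:lambda2}
\Lambda(\theta,\cdot)=0,\qquad \rank Q=1+\rank\Lambda,\qquad
\|Q\|^2=1+\|\Lambda\|^2 .
\end{equation}

\section{Kempf's theorem and balanced forms}
\label{sect:kempf}

We shall balance $Q_X$ by minimizing a norm along an orbit, as in Kempf--Ness
\cite{KN} and in Gurvits's operator scaling \cite{Gu}. To turn a failure of
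this procedure into a pencil, we need a rationality statement.

\begin{theorem}[Kempf {\cite[\S4]{Ke}}]
\label{thm:kempf}
Let $G$ be a connected reductive group over $\Q$, and let $v$ be a rational
vector in a representation of $G$ defined over $\Q$. If $0$ lies in the
Zariski closure of the orbit of $v$, there is a cocharacter $\lambda$ of $G$,
defined over $\Q$, with $\lim_{t\to0}\lambda(t)v=0$.
\end{theorem}

\begin{prop}
\label{prop:bal}
If $q\ge 2$ and $X$ has no pencil of genus greater than $q/2$, then the
closure of $E^\times\cdot Q_X$ contains a balanced form.
\end{prop}

\begin{proof}
Consider the algebraic group over $\Q$ of those units of $\End(A)\otimes\Q$
which have determinant $1$ on $H$. Let $G$ be its identity component. We first
show that $0$ is not in the closure of $G(\R)\cdot Q_X$.

Suppose it is, and take $\lambda$ as in Theorem \ref{thm:kempf}. Then
$\lambda(t)=\sum t^{w_i}e_i$, where the $e_i$ are non-zero orthogonal
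idempotents of $\End(A)\otimes\Q$ with sum $1$. They give an isogeny
$A\to\prod A_i$. Writing $q_i=\dim A_i$, we have $\sum w_iq_i=0$. The nef class
$\theta_i=e_i^*\theta$ is pulled back from an ample class on $A_i$, and
$\lambda(t)^*\theta_i=t^{2w_i}\theta_i$. Therefore
\[
Q_X(\theta_i,\theta_j)=0\qquad\text{whenever } w_i+w_j\le0 .
\]

Let $w_1\le0$ be the smallest weight, and put $I=\{i\mid w_i\le-w_1\}$. The
class $a^*\theta_1$ is non-zero and isotropic. For $i\in I$, the nef class
$a^*\theta_i$ is orthogonal to it, hence proportional to it, by the Hodge index
theorem. Thus $\sum_{i\in I}\theta_i$ is isotropic for $Q_X$, which means that
the image of $X$ in $B=\prod_{i\in I}A_i$ is a curve. This curve generates
$B$, so Stein factorization gives a pencil of genus at least $\dim B$. Either
$\dim B=q$, or else $w_1<0$ and
\[
0=\sum w_iq_i>-|w_1|\dim B+|w_1|\,(q-\dim B).
\]
In both cases $\dim B>q/2$, contrary to the hypothesis.

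Next, let $Q$ be admissible. If $\alpha$, $\beta$, $\theta-\alpha$ and
$\theta-\beta$ are nef, then $0\le Q(\alpha,\beta)\le Q(\theta,\theta)$, by (a).
Such classes span $N$, so $Q\mapsto Q(\theta,\theta)$ is a proper function on
the set of admissible forms, and vanishes only at $0$. It therefore attains a
positive minimum on the closure of $G(\R)\cdot Q_X$, at some form $Q$.

If $\alpha\in N$ and $\tr\alpha=0$, then $\exp(t\alpha)\in G(\R)$ and
$\exp(t\alpha)^*\theta=\exp(2t\alpha)$. Differentiating at $t=0$ gives
$Q(\theta,\alpha)=0$. It remains to rescale $Q$, using a real scalar in
$E^\times$, so that $Q(\theta,\theta)=q$.
\end{proof}

\section{Sums of squares of Hermitian forms}
\label{sect:sos}

The next result is the source of the exponent $3/2$. Its proof rests on the
non-negativity of the trace of a cube. This is a matrix analogue of counting
triangles in order to bound the eigenvalues of a graph; compare \cite{RST}.

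\begin{theorem}
\label{thm:sos}
Let $K_1,\dots,K_R$ be complex Hermitian $n\times n$ matrices such that
\begin{equation}
\label{eq:sos}
\sum_{i}(x^*K_ix)^2=|x|^4\qquad\text{for all } x\in\C^n .
\end{equation}
Let $L$ be the operator $Y\mapsto\sum_i\Tr(K_iY)K_i$ on $\Herm_n(\C)$. Then:
\begin{enumerate}
\item \label{s1} $\|L\|\le4n^{5/4}$.
\item \label{s2} If all the $K_i$ have trace zero, then $\Tr L=n(n+1)$ and
\[
R\ge\tfrac12(n+1)\bigl(\sqrt{4n+9}-3\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ be the flip of $\C^n\otimes\C^n$. The operator
$\sum K_i\otimes K_i$ commutes with $\sigma$. By \eqref{eq:sos} and
polarization, it is the identity on symmetric tensors. Hence
$\bigl(\sum K_i\otimes K_i\bigr)(1+\sigma)=1+\sigma$. Multiplying by
$Y\otimes Z$ and taking traces, we find
\[
\sum_i\Tr(K_iY)\Tr(K_iZ)+\sum_i\Tr(K_iYK_iZ)=\Tr Y\,\Tr Z+\Tr(YZ).
\]
Put $\Psi(Y)=\sum K_iYK_i$ and $J(Y)=(\Tr Y)I_n$. The operators $L$, $\Psi$,
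$J$ are self-adjoint for the inner product $\Tr(YZ)$, we have $L\ge0$, and the
last identity reads
\begin{equation}
\label{eq:key}
L+\Psi=\Id+J .
\end{equation}
The map $Y\mapsto PYP^*$ has trace $|\Tr P|^2$. Consequently,
\begin{equation}
\label{eq:cube}
\Tr\Psi=\sum_i(\Tr K_i)^2\ge0,\qquad
\Tr\Psi^3=\sum_{i,j,k}\bigl|\Tr(K_iK_jK_k)\bigr|^2\ge0 .
\end{equation}

To prove \eqref{s1}, write $\|\cdot\|_3$ for the Schatten $3$-norm. We have
$\|\Id+J\|_3^3=(n+1)^3+n^2-1\le8n^3$. By \eqref{eq:cube}, $\|\Psi\|_3^3$ is at
most twice the sum of the cubes of the positive eigenvalues of $\Psi$. Since
$\Psi\le\Id+J$, this gives $\|\Psi\|_3^3\le16n^3$. Thus
$\|L\|_3\le2n+16^{1/3}n<5n$. Also $\Tr L\le n^2+n\le2n^2$, by \eqref{eq:key}
and \eqref{eq:cube}. By Cauchy--Schwarz,
\[
\|L\|^4=(\Tr L^2)^2\le\Tr L\cdot\Tr L^3\le250\,n^5<4^4n^5 .
\]

To prove \eqref{s2}, put $s_j=\Tr L^j$. Now $\Tr\Psi=0$, so $s_1=n(n+1)$.
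Moreover $L(I_n)=0$. So $\Psi$ has eigenvalue $n+1$ on $I_n$, and equals
$\Id-L$ on the traceless matrices. By \eqref{eq:cube},
\[
0\le(n+1)^3+(n^2-1)-3s_1+3s_2-s_3=ns_1+3s_2-s_3 .
\]
Set $\tau=s_2/s_1$. As $s_2^2\le s_1s_3$, we obtain $\tau^2\le3\tau+n$, that is,
$\tau\le\frac12(3+\sqrt{4n+9})$. Finally,
\[
R\ge\rank L\ge\frac{s_1^2}{s_2}=\frac{n(n+1)}{\tau}
\ge\frac{(n+1)(\sqrt{4n+9}-3)}{2}.\qedhere
\]
\end{proof}

\section{A double cover of a Deligne--Lusztig surface}
\label{sect:dl}

In this section we prove Theorem \ref{thm:ex}. We work over
$k=\overline{\F}_p$, with $p$ odd, and $r$ is a power of $p$.

\subsection{}
On $\PP^4$, with coordinates $v=(w:z_1:z_2:z_3:u)$, consider the quadratic form
$\varphi(v)=z_1z_3-z_2^2-wu$ and its polar form
$\varphi(v,v')=\varphi(v+v')-\varphi(v)-\varphi(v')$. Let $F$ raise each
coordinate to the power $r$, and set
\[
S=\{\varphi(v)=\varphi(v,Fv)=0\}\subset\PP^4 .
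\]
This is a singular model of a Deligne--Lusztig surface of type $B_2$; see
\cite{DL,Ro}. Below, \emph{rational} means defined over $\F_r$.

The group $\Gamma=\mathrm O(\varphi)(\F_r)$ acts on $S$. By Witt's theorem, it
is transitive on the $\mu=(r+1)(r^2+1)$ rational points of the quadric
$\varphi=0$. One of these is $o=(0:0:0:0:1)$, and $\varphi(v,o)=-w$. The
rational points of the quadric span $\PP^4$, so the $\Gamma$-translates of the
chart $S_0=S\cap\{w\ne0\}$ cover $S$.

On the quadric we have $\varphi(v,Fv)=-\varphi(Fv-v)$. Setting $w=1$ and
eliminating $u$, we get
\[
S_0=\{z\in\Af^3\mid(z_1^r-z_1)(z_3^r-z_3)=(z_2^r-z_2)^2\}.
\]
This is an \'etale cover of the quadric cone. Hence $S$ is a complete
intersection of type $(2,r+1)$, whose singularities are ordinary double points
at the $\mu$ rational points. Being normal and connected, $S$ is irreducible.

Now define $X_0\subset\Af^5$ by the equations
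\begin{equation}
\label{eq:X0}
z_1^r-z_1=x^2,\qquad z_2^r-z_2=xy,\qquad z_3^r-z_3=y^2 .
\end{equation}
This surface is \'etale over the $(x,y)$-plane, hence smooth. It is a double
cover of $S_0$, branched exactly at the nodes, hence connected. We let $X=X_r$
be the normalization of $S$ in the function field of $X_0$.

\begin{prop}
\label{prop:smooth}
The surface $X$ is smooth, and its Euler characteristic is
$e(X)=(r+1)(r^2-4r+5)$.
\end{prop}

\begin{proof}
We claim that every element of $\Gamma$ lifts to $X$. For a rational line $l$
on the quadric, put $P_l(v)=\prod_{c\in l(\F_r)}\varphi(v,c)$. This form has
even degree $r+1$, so it defines a class $[P_l]$ in $k(S)^\times$ modulo
squares.

A rational line through $o$ is spanned by $o$ and a point
$(0:t_2^2:-t_1t_2:t_1^2:0)$, with $t_1,t_2\in\F_r$. Put
\begin{equation}
\label{eq:xi}
\zeta=t_1^2z_1+2t_1t_2z_2+t_2^2z_3,\qquad \xi=t_1x+t_2y .
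\end{equation}
Up to a constant, $P_l/w^{r+1}=\zeta^r-\zeta=\xi^2$. A product of two linear
forms in $x,y$ lies in $k(S)$. So $[P_l]$ is the same for all rational lines
through $o$, and it is the class defining the extension $k(X)/k(S)$.

By transitivity, $[P_l]=[P_{l'}]$ whenever $l$ and $l'$ meet. Given any two
rational lines $l$ and $l'$, choose $c\in l(\F_r)$. The hyperplane $c^\perp$
contains a rational point of $l'$, so some rational line on the quadric meets
both $l$ and $l'$. Thus $[P_l]$ does not depend on $l$. It is therefore
$\Gamma$-invariant, which proves the claim.

It follows that $X$ is covered by copies of $X_0$. So $X$ is smooth, and
$X\to S$ is branched exactly at the $\mu$ nodes. The minimal resolution
$\widetilde S$ has the same $K^2$ and $\chi(\mathcal O)$ as a smooth complete
intersection of type $(2,r+1)$. By Noether's formula, it also has the same
Euler characteristic, namely $2(r+1)(r^2-r+2)$. The blow-up of $X$ at the
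$\mu$ ramification points is a tame double cover of $\widetilde S$, branched
along $\mu$ disjoint smooth rational curves. Hence
$e(X)+\mu=2e(\widetilde S)-2\mu$, which gives the stated value.
\end{proof}

\subsection{}
Let $C$ be the smooth projective model of the curve $\zeta^r-\zeta=\xi^2$. Its
genus is $(r-1)/2\ge1$. The Frobenius eigenvalues on $H^1(C)$ are, up to sign,
quadratic Gauss sums \cite{De}. Their squares are $\pm r$, so the Jacobian of
$C$ is supersingular.

Choose a representative for each of the $r+1$ points $(t_1:t_2)$ of
$\PP^1(\F_r)$. Formula \eqref{eq:xi} then gives $r+1$ rational maps
$f_\xi\colon X\to C$. They are morphisms, since $C$ has positive genus. The
group $\Delta=\F_r^3$ acts on $X_0$ by translating $z$. These translations come
from $\Gamma$, so the action extends to $X$.

\begin{prop}
\label{prop:h1}
The following hold.
\begin{enumerate}
\item \label{h1} $H^1(X)=\bigoplus_\xi f_\xi^*H^1(C)$, and this space is a sum of
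$r^2-1$ distinct characters of $\Delta$.
\item \label{h2} $X$ has no pencil of genus greater than $q/2$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:X0}, the map $X_0\to\Af^2$ is a Galois cover with group $\Delta$.
The decomposition of $H^1(X_0)$ into characters is
$\bigoplus_P H^1(\Af^2,\mathcal L_P)$, where $P$ runs through the binary
quadratic forms over $\F_r$, and $\mathcal L_P$ is the Artin--Schreier sheaf.
The cohomology of $\mathcal L_{cx^2}$ on $\Af^1$ is one-dimensional; it lies in
degree $1$ if $c\ne0$, and in degree $0$ if $c=0$ (see \cite{De}).
Diagonalizing $P$ and applying the K\"unneth formula, we see that
$H^1(\Af^2,\mathcal L_P)$ has dimension $1$ if $P$ has rank one, and vanishes
otherwise.

The forms of rank one are the $c\xi^2$ with $c\in\F_r^\times$. For fixed $\xi$,
the corresponding $r-1$ lines make up $f_\xi^*H^1(C)$. Since
$H^1(X)\to H^1(X_0)$ is injective, \eqref{h1} follows.

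For \eqref{h2}, suppose two maps $f_i\colon X\to C_i$ onto curves satisfy
$f_1^*H^1(C_1)\cap f_2^*H^1(C_2)\ne0$. Then $X\to C_1\times C_2$ is not
injective on $H^1$, so it is not surjective. Hence $f_1$ and $f_2$ define the
same pencil.

Now let $f$ be a pencil of genus greater than $q/2$, and let
$U\subset H^1(X)$ be the subspace pulled back from its base. Then
$\dim U>\frac12b_1(X)$, so $U$ meets each of its $\Delta$-translates. By the
previous paragraph, $U$ is $\Delta$-stable, and so it is a sum of eigenlines.
If one of these lies in $f_\xi^*H^1(C)$, then $f$ is the pencil defined by
$f_\xi$. This can happen for only one $\xi$, because two different forms $\xi$
are algebraically independent. Thus $\dim U\le r-1\le q$, a contradiction.
\end{proof}

By Proposition \ref{prop:h1}, the Albanese variety of $X$ is isogenous to a
power of the Jacobian of $C$, hence supersingular, and $b_1(X)=r^2-1$. By
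Proposition \ref{prop:smooth},
\[
b_2(X)=e(X)-2+2b_1(X)=r^3-r^2+r+1 .
\]
This proves Theorem \ref{thm:ex}.

\begin{remark}
For $r=3$, the surface $X_3$ is a double cover of a complete intersection of a
quadric and a quartic, branched at $40$ nodes. Ciliberto, Mendes Lopes and
Roulleau \cite{CMR} showed that the general complex Schoen surface has the same
description. For arbitrary $r$ we have $K_{X_r}^2=4(r+1)(r-2)^2$, so that
$K_{X_r}^2/e(X_r)\to4$.
\end{remark}

\section{Lower bounds for the second Betti number}
\label{sect:proofs}

Let $X$ be as in Theorem \ref{thm:main} or Theorem \ref{thm:gen}. By
Proposition \ref{prop:bal}, there is a balanced form $Q=\lim g_\nu Q_X$, with
$g_\nu\in E^\times$. Rank cannot increase in a limit, so
$\rank Q\le\rank Q_X$. Let $\Lambda$ be the form \eqref{eq:lambda}.

\subsection{}
\label{ss:ss}
We first prove Theorem \ref{thm:main}. Since $A$ is supersingular, we have
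$E=M_q(\HH)$ and $N=\Herm_q(\HH)$. Put $R=\rank Q-1$. By \eqref{eq:lambda2}, we
may write
\[
\Lambda(\alpha,\alpha)=\sum_{i=1}^R\langle\eta_i,\alpha\rangle^2,
\qquad\text{with } \eta_i\in N,\ \tr\eta_i=0 .
\]

For $0\ne x\in\HH^q$, the matrix $xx^*$ has rank one. It lies in the
$E^\times$-orbit of a class pulled back from an elliptic quotient of $A$, so its
square in $\bigwedge^4H$ is zero. By (c) and \eqref{eq:lambda},
\[
\sum_i(x^*\eta_ix)^2=\Lambda(xx^*,xx^*)=|x|^4/q .
\]
Identify $\HH^q$ with $\C^n$, where $n=2q$. The matrices $K_i=\sqrt q\,\eta_i$
are then complex Hermitian, have trace zero, and satisfy \eqref{eq:sos}.
Theorem \ref{thm:sos}\eqref{s2} gives
\[
\rank Q_X\ge1+R\ge1+\tfrac12(n+1)\bigl(\sqrt{4n+9}-3\bigr).
\]
As $\rank Q_X$ is a lower bound for both $c(X)$ and the Picard number,
Theorem \ref{thm:main} is proved.

For later use, note that $\Tr K_i^2=2q\langle\eta_i,\eta_i\rangle$. So the
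equality $\Tr L=n(n+1)$ becomes
\begin{equation}
\label{eq:trace}
\Tr\Lambda=n+1 .
\end{equation}

\subsection{}
We now prove Theorem \ref{thm:gen}.

\emph{Step 1.} We choose coordinates. By Tate's theorem \cite{Ta},
$E\otimes\C$ is the commutant of Frobenius on $H$, and $N\otimes\C$ is the
eigenspace of $\bigwedge^2H$ with eigenvalue $s$. Moreover,
\[
E=M_{d_0}(\HH)\times\prod_{b\ge1}M_{d_b}(\C).
\]
Here $2d_0\ge0$ is the multiplicity of $\sqrt s$, the index $b\ge1$ runs through
the pairs $\{\pi_b,\bar\pi_b\}$ of non-real eigenvalues, and $d_b$ is the
multiplicity of $\pi_b$. Using $\C\subset\HH$, we obtain a subspace
\[
N'=\bigoplus_{b\ge0}\Herm_{d_b}(\C)\subset N
\]
of block diagonal $q\times q$ matrices. It contains $\theta$.

Put $\pi_0=\sqrt s$. As a module over $\prod_{b\ge0}M_{d_b}(\C)$, the space $H$
is the sum of the standard modules and their conjugates, and $\theta$ puts these
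in duality. So $H$ has a basis $x_1,\dots,x_q,x_1',\dots,x_q'$ with the
following properties. If $i$ belongs to the block $b$, then $x_i$ and $x_i'$
have eigenvalues $\pi_b$ and $\bar\pi_b$. The matrix units of $N'\otimes\C$ are
the classes $\varepsilon_{ik}=x_i\wedge x_k'$, for $i$ and $k$ in the same
block. In particular, a matrix of rank one in $N'$ is a decomposable bivector.

\emph{Step 2.} We compare $\Omega_X$ with a $4$-form determined by $Q$. Let $T$
be the torus with coordinates $t_b$, $b\ge1$. Let it act by $t_b$ on $x_i$ and
by $t_b^{-1}$ on $x_i'$, for $i$ in the block $b$, and trivially on the block
$0$. This action commutes with $E$, and $(\bigwedge^2H)^T=N\otimes\C$. Let
$\Omega^0$ be the $T$-invariant component of $\Omega_X$.

Write $U^\chi$ for the weight spaces of $T$ in $\bigwedge^2H$, and $U_w$ for the
eigenspaces of Frobenius. Each $U^\chi$ lies in a single $U_w$. The space $U_s$
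is the zero weight space, and every other $U_w$ is a sum of at most $\kappa$
weight spaces. Since $\Omega_X$ pairs $U_w$ only with $U_{s^2/w}$, we have
\[
\rank\Omega_X\ \ge\ \sum_w\ \max_{U^\chi\subset U_w}
\rank\bigl(\Omega_X|_{U^\chi\times U^{-\chi}}\bigr)
\ \ge\ \frac1\kappa\rank\Omega^0 .
\]

Every monomial of degree $4$ and weight zero in our basis is a product of two
monomials of degree $2$ and weight zero. So restriction to $N$ is injective on
$T$-invariant $4$-forms. Consequently, the forms $g_\nu\Omega^0$ converge to a
$T$-invariant $4$-form $\Omega$ which restricts to $Q$. By \eqref{eq:ranks},
\begin{equation}
\label{eq:kappa}
c(X)\ge\frac1\kappa\rank\Omega .
\end{equation}

\emph{Step 3.} We bound the norm of $Q'=Q|_{N'}$. Let $\Lambda'=\Lambda|_{N'}$,
with blocks $\Lambda_{bc}$. For $x\in\C^{d_b}$, property (c) gives
$\Lambda(xx^*,xx^*)=|x|^4/q$. So $q\Lambda_{bb}$ is an operator $L$ as in
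Theorem \ref{thm:sos}, and $\|\Lambda_{bb}\|\le4d_b^{5/4}/q$.

Since $\Lambda'\ge0$, we can write $\Lambda_{bc}=P_b^*P_c$ for suitable linear
maps $P_b$. Then
\[
\|\Lambda_{bc}\|^2=\Tr(P_bP_b^*P_cP_c^*)\le\|\Lambda_{bb}\|\,\|\Lambda_{cc}\| .
\]
Hence $\|\Lambda'\|\le\sum_b\|\Lambda_{bb}\|\le4m^{1/4}$, because $d_b\le m$ and
$\sum d_b=q$. As in \eqref{eq:lambda2}, we conclude that
\begin{equation}
\label{eq:norm}
\|Q'\|^2=1+\|\Lambda'\|^2\le17\sqrt m .
\end{equation}

\emph{Step 4.} Consider the square submatrix of $\Omega$ with entries
\[
M_{ij,kl}=\Omega(x_i,x_j,x_k',x_l'),\qquad i<j,\quad k<l .
\]
Its diagonal entries are $-Q(\varepsilon_{ii},\varepsilon_{jj})$. Since
$Q(\varepsilon_{ii},\varepsilon_{ii})=0$ and $Q(\theta,\theta)=q$, we have
$\Tr M=-q/2$.

By $T$-invariance, $M_{ij,kl}$ vanishes unless the blocks of $i,j$ are those of
$k,l$, in some order. So each non-zero entry equals
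$-Q(\varepsilon_{ik},\varepsilon_{jl})$ or $Q(\varepsilon_{il},\varepsilon_{jk})$.
The matrix units are orthonormal, and $i<j$, so
$\|M\|^2\le\frac12\|Q'\|^2$. Any complex square matrix satisfies
$|\Tr M|^2\le\rank M\cdot\|M\|^2$. Using \eqref{eq:norm}, we find
\[
\rank\Omega\ \ge\ \rank M\ \ge\ \frac{q^2}{34\sqrt m}
\ =\ \frac{b_1(X)^2}{136\sqrt m}.
\]
Together with \eqref{eq:kappa} and $m\le b_1(X)$, this proves
Theorem \ref{thm:gen}.

\subsection{}
It remains to prove Corollary \ref{cor:cone}. Take $X=X_r$, with the notation
of \S\ref{ss:ss}. The statement is invariant under isogeny, and $A$ is
isogenous to $E_0^q$. So it suffices to treat the surface $a(X)\subset A$.
Suppose its class is a limit of non-negative combinations of abelian surfaces.

For a quaternionic plane $\Pi\subset\HH^q$, let $D_\Pi$ be the form on $N$ given
by $D_\Pi(\alpha,\alpha)=(\tr\alpha_\Pi)^2-\tr(\alpha_\Pi^2)$, where
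$\alpha_\Pi$ is the compression of $\alpha$ to $\Pi$. The intersection form of
an abelian surface in $A$ is a positive multiple of some $D_\Pi$. The convex
cone spanned by the $D_\Pi$ is stable under $E^\times$. It is closed, since
these forms make up a compact set and $D_\Pi(\theta,\theta)=2$. Hence it
contains $Q$, and we can write
\[
Q=\sum c_\Pi D_\Pi,\qquad c_\Pi\ge0,\qquad\sum c_\Pi=q/2 .
\]

The space $\Herm(\Pi)\subset N$ has an orthogonal basis
$\gamma_0,\dots,\gamma_5$ with $\langle\gamma_i,\gamma_i\rangle=2$, where
$\gamma_0$ is the projection onto $\Pi$, and $\gamma_0\pm\gamma_i$ has rank one
for $i\ge1$. The operator $D_\Pi$ is $+1$ on $\gamma_0$, is $-1$ on the other
$\gamma_i$, and vanishes on $\Herm(\Pi)^\perp$. By (c), we have
$Q(\gamma_i,\gamma_i)=-Q(\gamma_0,\gamma_0)$ for $i\ge1$. Since $\Lambda\ge0$,
it follows that
\[
\Tr(QD_\Pi)=3\,Q(\gamma_0,\gamma_0)\le12/q .
\]
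Thus $\|Q\|^2\le6$, that is, $\|\Lambda\|^2\le5$. By \eqref{eq:trace}, we have
$\Tr\Lambda=r^2$, and so
\[
r^3-r^2+r+1=b_2(X_r)\ \ge\ 1+\rank\Lambda\ \ge\ 1+r^4/5 .
\]
This is false for $r\ge5$, and the corollary follows.

\end{document}
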